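\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\CC{\mathcal{C}}
\def\DD{\mathcal{D}}
\def\JJ{\mathcal{J}}
\def\UU{\mathcal{U}}
\def\id{\operatorname{id}}
\def\dom{\operatorname{dom}}
\def\ran{\operatorname{ran}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness without amenability]{On uniqueness of full semigroup algebras without amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

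\begin{abstract}
The uniqueness theorem of Brownlowe, Larsen and Stammeier for the full $C^*$-algebra of a right LCM semigroup $S$ has an amenability hypothesis, which is necessary for $C^*(S)$. We view $C^*(S)$ as the member $F^2_0(S)$ of a family of algebras $F^r_\eps(S)$ that are universal for representations on $L^r$-spaces with uniform bound $1+\eps$. We prove that at every other point of this family the uniqueness theorem holds far beyond the amenable case. It holds for braid monoids, and more generally for submonoids of poly-free groups whose units act topologically freely. For $r\neq2$ one may also use any group acting properly on a CAT(0) cube complex. Property (T) shows that some hypothesis is still needed. As an application we find right LCM monoids for which $F^r_\eps(S)$ is purely infinite and simple exactly when $(r,\eps)\neq(2,0)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
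\noindent A basic question about the $C^*$-algebra of a semigroup is which families of isometries represent it faithfully. Laca and Raeburn \cite{LR} answered it for the amenable quasi-lattice orders of Nica \cite{Ni}. After Li \cite{Li} had defined $C^*(S)$ for left cancellative semigroups, Brownlowe, Larsen and Stammeier took up the question for cancellative right LCM semigroups, which may have non-trivial units. Their uniqueness theorem \cite[Theorem 4.3]{BLS} says that a $*$-homomorphism $\pi$ of $C^*(S)$ is injective if and only if
\begin{equation}\label{eq:BLS}
\prod_{p\in F}\bigl(1-\pi(v_pv_p^*)\bigr)\neq0\quad\text{for every finite set $F$ of non-units}.
\end{equation}
It has two hypotheses. The group of units must be trivial or satisfy a condition called (D2), and the expectation $\Phi_\DD$ onto the diagonal must be faithful.

The first hypothesis is by now well understood. For submonoids of groups, Laca and Sehnem \cite{LS} replaced it by topological freeness of the action of the units, and for reduced and essential groupoid $C^*$-algebras there are exact criteria in \cite{KKLRU}. The second hypothesis is a form of amenability. It amounts to injectivity of the left regular representation $\lambda$, so for $C^*(S)$ it cannot be dispensed with. It is also restrictive: it fails for all Artin monoids that are not right-angled \cite{CL,LL}, and whenever the group of units is not amenable.

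Following Phillips \cite{Ph}, the same questions have been studied for operators on $L^r$-spaces. The work closest to ours is that of Bardadyn, Kwa\'sniewski and McKee. They show that, in the full $L^r$-algebra of a topologically free Hausdorff \'etale groupoid, an ideal which misses the diagonal lies in the kernel of the regular representation \cite[Theorem A]{BKM}. For $1<r<\infty$ they obtain uniqueness of the full algebra by assuming amenability and applying a theorem of Gardella and Lupini \cite{GL}, see \cite[Corollary C]{BKM}. The full and reduced $L^r$-algebras of a group agree only if the group is amenable \cite{GT}, so one might expect amenability to be as unavoidable as it is for $C^*$-algebras.

The purpose of this paper is to show that it is not. We consider algebras $F^r_\eps(S)$, for $1<r<\infty$ and $\eps\geq0$, which are universal for representations on $L^r$-spaces with uniform bound $1+\eps$. For a right LCM monoid, $F^2_0(S)=C^*(S)$. We prove that for all $(r,\eps)\neq(2,0)$ the uniqueness theorem holds whenever the units act topologically freely and $S$ embeds in a group built from amenable groups and free groups by extensions and directed unions. If $r\neq2$ we may also use groups acting properly on CAT(0) cube complexes of any dimension, or on real or complex hyperbolic spaces. The right LCM property is not needed. The case $r=2$ says something about $C^*(S)$ itself: for such a right LCM monoid, and with no assumption on $\Phi_\DD$, condition \eqref{eq:BLS} characterises injectivity of $\pi$ on each of the dense subalgebras $F^2_\eps(S)$, whose norms decrease to the $C^*$-norm as $\eps\to0$.

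The proof is by analytic continuation. If $\psi$ is a conditionally negative definite function on the ambient group, then Haagerup's multipliers $e^{-w\psi}$ \cite{Ha} act on $C^*(S)$ for real $w>0$. For $r\neq2$ they act on $F^r_\eps(S)$ for all $w$ in a sector. So an element of $\ker\lambda$ gives a holomorphic function of $w$, and we show that this function vanishes for large $w$. De Canni\`ere and Haagerup \cite{DH} used a continuation argument of this kind to prove weak amenability. The representations we need are built from the nonsingular Gaussian actions of Arano, Isono and Marrakchi \cite{AIM} (see also \cite{MS}) and, for $r=2$, are those of Pytlik and Szwarc \cite{PS}.

There are two limitations. The conclusion is injectivity, as in \cite{BLS}, and away from $C^*$-algebras an injective homomorphism need not have closed range. Moreover, the hypothesis on the ambient group cannot simply be deleted, because property (T) is an obstruction for every $r$.

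Section~\ref{sec:algebras} introduces the algebras $F^r_\eps(S)$. In Section~\ref{sec:uniqueness} we state the uniqueness theorem, Theorem~\ref{thm:main}, and reduce it to injectivity of $\lambda$. Section~\ref{sec:simple} deals with simplicity and pure infiniteness. The new analytic argument is in Section~\ref{sec:regular}, where injectivity of $\lambda$ is proved. Section~\ref{sec:applications} treats braid monoids, Thompson's monoid and the semidirect products of \cite{BLS}, and ends with the counterexamples that come from property (T).

\section{Semigroup algebras on \texorpdfstring{$L^r$}{Lr}-spaces}\label{sec:algebras}

\subsection{Constructible ideals and units}~\\
Throughout, $S$ is a cancellative monoid with identity $1$ and group of units $S^*$. We identify $p\in S$ with the injective map $s\mapsto ps$. These maps and their inverses generate an inverse monoid $I(S)$ of partial bijections of $S$. For $h\in I(S)$ the sets $\dom h$ and $\ran h$ are right ideals, possibly empty, and
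\begin{equation}\label{eq:equivariant}
h(st)=h(s)t\quad\text{for } s\in\dom h,\ t\in S.
\end{equation}
These right ideals, together with $\emptyset$, form the family $\JJ(S)$ of constructible right ideals of \cite{Li}. If $S$ is right LCM, the non-empty ones are the principal right ideals \cite[Lemma 3.3]{BLS}.

A right ideal is \emph{proper} if it does not contain $1$. If $1\in\dom h\cap\ran h$, then by \eqref{eq:equivariant} the map $h$ is multiplication by $h(1)$, and $h(1)$ is a unit. Hence
\begin{equation}\label{eq:proper}
\text{every $h\in I(S)\setminus S^*$ has a proper domain or a proper range.}
\end{equation}
From now on $F$ denotes a finite set of proper constructible right ideals, and $N_F:=S\setminus\bigcup_{X\in F}X$. Note that $1\in N_F$. We consider two conditions on $S$:
\begin{enumerate}
\item[(TF)] For every $x\in S^*\setminus\{1\}$ and every $F$ there is $s\in N_F$ with $xs\notin sS^*$.
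\item[(M)] For every $F$ there is $s\in S$ with $sS\subseteq N_F$.
\end{enumerate}

\begin{remark}\label{rmk:D2}
Condition (TF) is the criterion for topological freeness from \cite[Theorem 5.9]{LS}. It is vacuous if $S^*=\{1\}$. For right LCM monoids, the case $s_0=s_1=1$ of condition (D2) of \cite{BLS} provides $s\in N_F$ with $xsS\cap sS=\emptyset$, so (D2) implies (TF). Likewise (M) is the case $s=1$ of their condition (D3).
\end{remark}

\subsection{The full algebras}~\\
Let $\C S$ be the vector space with basis $(\delta_s)_{s\in S}$. For $h\in I(S)$ put $V_h\delta_s=\delta_{h(s)}$ if $s\in\dom h$, and $V_h\delta_s=0$ otherwise. These operators span a unital $*$-algebra $A(S)$, with $V_hV_k=V_{hk}$ and $V_h^*=V_{h^{-1}}$. For $X\in\JJ(S)$ let $E_X\in A(S)$ be multiplication by the characteristic function $\chi_X$. The $E_X$ span an algebra $D(S)$ of bounded functions on $S$, which contains
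\[
Q_F:=\prod_{X\in F}(1-E_X)=\chi_{N_F}\neq0.
\]

Let $1<r<\infty$. By a \emph{representation} we mean a unital homomorphism $\pi$ from $A(S)$ into the bounded operators on a non-zero complex $L^r$-space. Its \emph{bound} is
\[
|\pi|:=\sup\{\|\pi(dV_h)\|\mid h\in I(S),\ d\in D(S),\ \|d\|_\infty\leq1\}\in[1,\infty].
\]
A \emph{coefficient} of $\pi$ is a functional $a\mapsto\langle\pi(a)\xi,\eta\rangle$, where $\xi$ and $\eta$ lie in the unit balls of the space and of its dual.

\begin{definition}
Let $\eps\geq0$. A representation $\pi$ is \emph{$\eps$-admissible} if $|\pi|=1$ or $|\pi|<1+\eps$. The Banach algebra $F^r_\eps(S)$ is the completion of $A(S)$ in the norm
\[
\|a\|_{r,\eps}:=\sup\{\|\pi(a)\|\mid\pi\text{ is $\eps$-admissible}\}.
\]
\end{definition}

\noindent The action of $A(S)$ on $\ell^r(S)$ has bound $1$. So this is indeed a norm, and we obtain the contractive \emph{left regular representation} $\lambda:F^r_\eps(S)\to\mathcal{L}(\ell^r(S))$. For $\eps=0$ the definition is modelled on that of the full groupoid algebras in \cite{GL,BKM}.

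\begin{lemma}\label{lem:Cstar}
If $S$ is right LCM, then $F^2_0(S)=C^*(S)$, and $\|a\|_{2,\eps}\to\|a\|_{2,0}$ as $\eps\to0$ for every $a\in A(S)$.
\end{lemma}
\begin{proof}
The elements $v_pv_q^*$ span a dense $*$-subalgebra of $C^*(S)$, see the proof of \cite[Lemma 3.11]{BLS}. The regular representation maps it onto $A(S)$. If $pq^{-1}=p'q'^{-1}$ in $I(S)$, then $(p',q')=(px,qx)$ for a unit $x$, so $v_pv_q^*=v_{p'}v_{q'}^*$. Distinct maps $pq^{-1}$ give linearly independent operators, as one sees by applying a linear combination to $\delta_q$, where $qS$ is maximal among the domains that occur. So the $*$-subalgebra is isomorphic to $A(S)$. The defining relations of $C^*(S)$ hold in $A(S)$, and hence $C^*(S)$ is the enveloping $C^*$-algebra of $A(S)$.

A $*$-representation has bound $1$, since $D(S)$ is a union of finite-dimensional $C^*$-algebras. Conversely, if $r=2$ and $|\pi|=1$, then $V=\pi(V_p)$ and $W=\pi(V_p^*)$ are contractions with $WV=1$. Thus $\|V\xi-W^*\xi\|^2\leq2\|\xi\|^2-2\|\xi\|^2=0$, and $\pi$ is a $*$-representation. For the last claim, note that an ultraproduct of Hilbert space representations whose bounds tend to $1$ has bound $1$.
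\end{proof}

\noindent If $S=\Gamma$ is a group, whose identity we write as $e$, then $A(\Gamma)$ is the group ring $\C\Gamma$ and $|\rho|=\sup_\gamma\|\rho(\gamma)\|$. An element $c\in F^r_\eps(\Gamma)$ has Fourier coefficients $c(\gamma):=\langle\lambda(c)\delta_e,\delta_\gamma\rangle$. They satisfy $|c(\gamma)|\leq\|c\|$, and they all vanish if and only if $\lambda(c)=0$.

\subsection{Induced representations and gradings}

\begin{lemma}\label{lem:induction}
For every subgroup $H$ of $S^*$, the inclusion $\C H\subseteq A(S)$ extends to an isometry $F^r_\eps(H)\to F^r_\eps(S)$.
\end{lemma}
\begin{proof}
Restriction to $H$ does not increase the bound. Conversely, let $\rho$ be a representation of $H$ on $Y$, and let $T\ni1$ be a transversal for the cosets $sH$. By \eqref{eq:equivariant}, $A(S)$ acts on $\C S\otimes_{\C H}Y=\bigoplus_{t\in T}\delta_t\otimes Y$. Here $V_h(\delta_t\otimes y)=\delta_{t'}\otimes\rho(x)y$ if $h(t)=t'x$ with $t'\in T$ and $x\in H$, while $V_h(\delta_t\otimes y)=0$ if $t\notin\dom h$. Since $t\mapsto t'$ is injective, we get a representation on $\ell^r(T;Y)$ with bound at most $|\rho|$. It restricts to $\rho$ on $\delta_1\otimes Y$.
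\end{proof}

\noindent Let $\sigma:S\to\Gamma$ be a homomorphism into a group. Each non-empty $h\in I(S)$ has a \emph{degree} $\gamma\in\Gamma$, determined by $\sigma(h(s))=\gamma\sigma(s)$ for $s\in\dom h$. Let $A_\gamma$ be the span of the $V_h$ of degree $\gamma$. The matrix of an element of $A_\gamma$ is supported on $\{(p,q)\mid\sigma(p)=\gamma\sigma(q)\}$. So $A(S)=\bigoplus_\gamma A_\gamma$ is a grading, and we write $a=\sum_\gamma a_\gamma$ accordingly.

For representations $\pi$ of $A(S)$ on $L^r(\mu)$ and $\rho$ of $\Gamma$ on $L^r(\nu)$, put
\[
(\pi\otimes\rho)(a):=\sum_\gamma\pi(a_\gamma)\otimes\rho(\gamma).
\]
This is a representation on the $L^r$-space $L^r(\mu;L^r(\nu))$. Since the elements $dV_h$ are homogeneous, Fubini's theorem gives $|\pi\otimes\rho|\leq|\pi||\rho|$. If $\pi\otimes\rho$ is $\eps$-admissible, and $f$ and $\varphi$ are coefficients of $\pi$ and $\rho$, then
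\begin{equation}\label{eq:tensor}
\Bigl|\sum_\gamma\varphi(\gamma)f(a_\gamma)\Bigr|\leq\|a\|_{r,\eps}\quad\text{for all }a\in A(S).
\end{equation}
In particular, if $|\rho|=1$, then $M_\varphi(a):=\sum_\gamma\varphi(\gamma)a_\gamma$ extends to a contraction on $F^r_\eps(S)$. Taking $\rho$ to be the regular representation, we see that $\Phi_\gamma(a):=a_\gamma$ extends to a contraction of $F^r_\eps(S)$ onto the closure $\overline{A_\gamma}$.

\section{Uniqueness theorem for the full algebras}\label{sec:uniqueness}

\noindent We first describe the groups to which the theorem applies. A function $\psi$ on a group $\Gamma$ is \emph{conditionally negative definite} if $\psi(\gamma)=\|b_\gamma\|^2$, where $O$ is an orthogonal representation of $\Gamma$ on a real Hilbert space and $b_{\gamma\gamma'}=b_\gamma+O_\gamma b_{\gamma'}$.

\begin{definition}\label{def:classes}
A conditionally negative definite function $\psi$ is \emph{tame} if one of the following holds:
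\begin{enumerate}[(a)]
\item $\psi$ is integer-valued and takes each value finitely often;
\item $\sum_\gamma e^{-t\psi(\gamma)}<\infty$ for some $t>0$.
\end{enumerate}
Let $\CC$ be the smallest class of groups that contains all amenable groups and all groups with a tame function, and is closed under subgroups, extensions and directed unions. Let $\CC_0$ be the class generated in the same way by amenable groups and finitely generated free groups.
\end{definition}

\noindent The word length on a finitely generated free group is tame \cite{Ha}, so $\CC_0\subseteq\CC$. More generally, $\psi(\gamma)=d(o,\gamma o)$ satisfies (a) for a metrically proper action on a CAT(0) cube complex, where $d$ is the combinatorial distance on vertices \cite{NR}. It satisfies (b) for a proper isometric action on a real or complex hyperbolic space of finite dimension, because the distance there is conditionally negative definite \cite{FH} and orbits grow at most exponentially.

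\begin{thm}\label{thm:main}
Let $S$ be a submonoid of a group $\Gamma$, and let $1<r<\infty$. Assume one of the following:
\begin{enumerate}[(1)]
\item $r\neq2$, $\eps\geq0$ and $\Gamma\in\CC$.
\item $r=2$, $\eps>0$ and $\Gamma\in\CC_0$.
\end{enumerate}
If $S$ satisfies \textup{(TF)}, then a homomorphism $\pi$ from $F^r_\eps(S)$ into any algebra is injective if and only if
\begin{equation}\label{eq:key}
\pi(Q_F)\neq0\quad\text{for every finite }F\subseteq\JJ(S)\setminus\{S\}.
\end{equation}
If $S$ does not satisfy \textup{(TF)}, then some representation of bound $1$ satisfies \eqref{eq:key} and is not injective.
\end{thm}

\begin{cor}\label{cor:Cstar}
Let $S$ be a right LCM submonoid of a group in $\CC_0$ which satisfies \textup{(TF)}, and let $\eps>0$. Then $F^2_\eps(S)$ embeds as a dense subalgebra of $C^*(S)$. A $*$-homomorphism of $C^*(S)$ is injective on this subalgebra if and only if it satisfies \eqref{eq:BLS}.
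\end{cor}
\begin{proof}
Apply the theorem to the map $F^2_\eps(S)\to F^2_0(S)=C^*(S)$, and to its composition with the given $*$-homomorphism.
\end{proof}

\noindent The proof of Theorem~\ref{thm:main} has two parts. The first is the following reduction, which is valid for all parameters.

\begin{prop}\label{prop:criterion}
Let $S$ be a cancellative monoid, $1<r<\infty$ and $\eps\geq0$. Every homomorphism of $F^r_\eps(S)$ that satisfies \eqref{eq:key} is injective if and only if $S$ satisfies \textup{(TF)} and $\lambda$ is injective on $F^r_\eps(S)$.
\end{prop}

\begin{remark}
If $\Phi_\DD$ is faithful, then $\lambda$ is injective on $C^*(S)$ by \cite[Theorem 6.2]{BLS}. So for $(r,\eps)=(2,0)$ the proposition contains \cite[Theorem 4.3]{BLS} for monoids. It is a variant of results in \cite{LS} and of \cite[Theorem A]{BKM}. We give a direct proof because we need the case $\eps>0$.
\end{remark}

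\begin{lemma}\label{lem:cut}
Suppose that $S$ satisfies \textup{(TF)}. If $a\in F^r_\eps(S)$ and $\lambda(a)\neq0$, then $a'aa''=Q_F$ for some $a',a''\in F^r_\eps(S)$ and some $F$.
\end{lemma}
\begin{proof}
Put $\omega(a)=\langle\lambda(a)\delta_1,\delta_1\rangle$. Some matrix entry $\omega(V_p^*aV_q)$ of $\lambda(a)$ is non-zero, so we may assume that $\omega(a)=1$. Choose $b\in A(S)$ with $\omega(b)=1$ and $\|a-b\|<(1+\eps)^{-4}$. By \eqref{eq:equivariant}, $\omega(V_h)=0$ unless $h=\id$. Hence $b=1+\sum_{i=1}^nc_iV_{h_i}$ with all $h_i\neq\id$.

We claim that there is $s\in S$ with $s^{-1}h_is\notin S^*$ for all $i$. We use induction on the number of units among the $h_i$. If there are none, take $s=1$. Otherwise let $h_1=x\in S^*$. By \eqref{eq:proper} there is a set $F$ that contains a proper domain or range of each $h_i\notin S^*$. By (TF) there is $t\in N_F$ with $xt\notin tS^*$. If $t^{-1}h_it=y\in S^*$, then $h_i(t)=ty$, and so $t\in\dom h_i\cap\ran h_i$. Thus $t^{-1}h_it$ is not a unit if $h_i\notin S^*$ or if $i=1$. For the other indices, $t^{-1}h_it\neq\id$ by right cancellation. So the induction hypothesis applies to the maps $t^{-1}h_it$ and gives an element $s'$. Then $s=ts'$ proves the claim.

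Now choose $F$ to contain a proper domain or range of each $s^{-1}h_is$. Then $Q_FV_s^*bV_sQ_F=Q_F$, so $a_0:=Q_FV_s^*aV_sQ_F$ satisfies $\|a_0-Q_F\|<1$. The Neumann series inverts $a_0$ in the corner $Q_FF^r_\eps(S)Q_F$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
If (TF) holds and $\lambda$ is injective, then by Lemma~\ref{lem:cut} every non-zero two-sided ideal contains some $Q_F$. For the converse, note first that $\lambda$ satisfies \eqref{eq:key}. Next suppose that (TF) fails for $x$ and $F$. Inducing the trivial representation of $S^*$ as in Lemma~\ref{lem:induction} gives a representation on $\ell^r(S/S^*)$ of bound $1$. It satisfies \eqref{eq:key}, since all the projections there fix the basis vector of the coset $S^*$. It annihilates $(1-V_x)Q_F$, which is non-zero because it sends $\delta_1$ to $\delta_1-\delta_x$.
\end{proof}

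\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under (1) or (2), $\lambda$ is injective by Theorem~\ref{thm:regular} below. Since each $Q_F$ is non-zero, the theorem follows from Proposition~\ref{prop:criterion} and its proof.
\end{proof}

\section{Purely infinite simple algebras}\label{sec:simple}

\noindent A unital Banach algebra other than $\C$ is \emph{purely infinite and simple} if for every $a\neq0$ there are $a',a''$ with $a'aa''=1$. The next result is the counterpart of \cite[Theorem 5.3]{BLS}; compare also \cite[Theorem D]{BKM}.

\begin{thm}\label{thm:simple}
Let $S\neq\{1\}$ be a cancellative monoid, $1<r<\infty$ and $\eps\geq0$. The following are equivalent:
\begin{enumerate}[(i)]
\item $F^r_\eps(S)$ is simple.
\item $F^r_\eps(S)$ is purely infinite and simple.
\item $S$ satisfies \textup{(TF)} and \textup{(M)}, and $\lambda$ is injective on $F^r_\eps(S)$.
\end{enumerate}
Under hypothesis \textup{(1)} or \textup{(2)} of Theorem~\ref{thm:main}, the condition on $\lambda$ may be omitted.
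\end{thm}
\begin{proof}
If $sS\subseteq N_F$, then $V_s^*Q_FV_s=1$. So (iii) implies (ii) by Lemma~\ref{lem:cut}. Clearly (ii) implies (i). Assume (i). By Proposition~\ref{prop:criterion}, only (M) remains to be proved. Suppose that every $sS$ meets $\bigcup_{X\in F}X$.

Given $k\in I(S)$ and $t\in S$, there is $t'\in tS$ such that $Q_FV_k\delta_u=0$ for all $u\in t'S$. Indeed, if $tS\cap\dom k=\emptyset$, take $t'=t$. Otherwise choose $t_1\in tS\cap\dom k$ and $t_2\in S$ with $k(t_1)t_2\notin N_F$, and take $t'=t_1t_2$. Repeating this step, we see that every finite sum $\sum_ic_iV_{h_i}Q_FV_{k_i}$ annihilates some $\delta_u$, and so has distance at least $1$ from the identity. Hence $Q_F$ generates a proper non-zero ideal, a contradiction. The last assertion follows from Theorem~\ref{thm:regular}.
\end{proof}

\section{Injectivity of the left regular representation}\label{sec:regular}

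\noindent We now come to the second part of the proof of Theorem~\ref{thm:main}. It uses only the results of Section~\ref{sec:algebras}.

\begin{thm}\label{thm:regular}
Let $S$ be a submonoid of a group $\Gamma$, and assume \textup{(1)} or \textup{(2)} of Theorem~\ref{thm:main}. Then $\lambda$ is injective on $F^r_\eps(S)$.
\end{thm}

\noindent Let $\UU_r$ be the class of groups $\Gamma$ for which $\lambda$ is injective on $F^r_0(\Gamma)$. Let $\UU_r^+$ be the class for which $\lambda$ is injective on $F^r_\eps(\Gamma)$ for all $\eps>0$. By Hulanicki's theorem, $\UU_2$ is the class of amenable groups. We first reduce the theorem to a statement about these classes.

\begin{prop}\label{prop:transfer}
Let $\sigma:S\to\Gamma$ be a homomorphism into a group. Suppose that $\Gamma\in\UU_r$ and $\eps\geq0$, or that $\Gamma\in\UU_r^+$ and $\eps>0$. If $\lambda$ is injective on $\overline{A_e}\subseteq F^r_\eps(S)$, then it is injective on $F^r_\eps(S)$. This applies whenever $\sigma$ is injective.
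\end{prop}
\begin{proof}
We first show that $\lambda$ is injective on each $\overline{A_\gamma}$. Let $a\in\overline{A_\gamma}\cap\ker\lambda$. If $h$ has degree $\gamma$, then $V_h^*a\in\overline{A_e}\cap\ker\lambda=\{0\}$, so $E_{\ran h}a=0$. Given $b=\sum_ic_iV_{h_i}$ with all $h_i$ of degree $\gamma$, put $Q=\prod_i(1-E_{\ran h_i})$. Then $Qa=a$ and $Qb=0$, whence $\|a\|\leq(1+\eps)\|a-b\|$. As $b\in A_\gamma$ is arbitrary, $a=0$.

Now let $a\in\ker\lambda$ be arbitrary. Each matrix entry of $\lambda(\Phi_\gamma(a))$ is either zero or the corresponding entry of $\lambda(a)$. Hence $\Phi_\gamma(a)=0$ for all $\gamma$. Let $f$ be a coefficient of an $\eps$-admissible representation $\pi$. Put $\eps'=0$ in the first case of the hypothesis, and in the second define $\eps'>0$ by $|\pi|(1+\eps')=1+\eps$. Then $\pi\otimes\rho$ is $\eps$-admissible whenever $\rho$ is $\eps'$-admissible. By \eqref{eq:tensor}, the map
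\[
T_f:A(S)\to\C\Gamma,\qquad T_f(b)=\sum_\gamma f(b_\gamma)\gamma,
\]
extends to a contraction $F^r_\eps(S)\to F^r_{\eps'}(\Gamma)$. The Fourier coefficients of $T_f(a)$ are $f(\Phi_\gamma(a))=0$, so $T_f(a)=0$ by the hypothesis on $\Gamma$. Applying the trivial representation of $\Gamma$ gives $f(a)=0$. Therefore $a=0$.

If $\sigma$ is injective, a map of degree $e$ is the identity on its domain, so $A_e=D(S)$. For $d\in D(S)$ we have $\|d\|_{r,\eps}\leq(1+\eps)\|d\|_\infty=(1+\eps)\|\lambda(d)\|$. So $\lambda$ is injective on $\overline{A_e}$.
\end{proof}

\begin{lemma}\label{lem:permanence}
Each of the classes $\UU_r$ and $\UU_r^+$ contains the amenable groups and is closed under subgroups, extensions and directed unions.
\end{lemma}
\begin{proof}
For a subgroup $H$ of $\Gamma$, Lemma~\ref{lem:induction} identifies $F^r_\eps(H)$ with the closure of $\C H$ in $F^r_\eps(\Gamma)$, and this preserves Fourier coefficients. So both classes pass to subgroups. For an extension, apply Proposition~\ref{prop:transfer} to the quotient map $\Gamma\to\Gamma/H$, for which $\overline{A_e}=F^r_\eps(H)$.

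Let $c\in F^r_\eps(\Gamma)\cap\ker\lambda$. If $\varphi_i$ are coefficients of isometric representations and $\varphi_i\to1$ pointwise, then $M_{\varphi_i}(c)\to c$, because the $M_{\varphi_i}$ are contractions. If $\Gamma$ has F\o lner sets $K_i$, take the coefficients $\varphi_i(\gamma)=|\gamma K_i\cap K_i|/|K_i|$ of $\ell^r(\Gamma)$. They have finite support, so $M_{\varphi_i}(c)=0$. If $\Gamma$ is a directed union of subgroups $\Gamma_i$ in the class, take the coefficients $\varphi_i=\chi_{\Gamma_i}$ of $\ell^r(\Gamma/\Gamma_i)$. Then $M_{\varphi_i}(c)\in F^r_\eps(\Gamma_i)\cap\ker\lambda=\{0\}$. In both cases $c=0$.
\end{proof}

\noindent The next lemma is where $r\neq2$ is used. It fails for $r=2$ unless $\psi=0$, since a symmetric positive definite function is real.

\begin{lemma}\label{lem:sector}
Let $r\neq2$. There is $\alpha\in(0,\pi/2)$ with the following property. For every conditionally negative definite $\psi$ on a group $\Gamma$ and every $w$ in
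\[
\Sigma:=\{w\in\C\setminus\{0\}\mid|\arg w|<\alpha\},
\]
the function $e^{-w\psi}$ is a coefficient of an isometric representation of $\Gamma$ on an $L^r$-space.
\end{lemma}
\begin{proof}
Write $\psi(\gamma)=\|b_\gamma\|^2$, where $b$ is a cocycle for an orthogonal representation $O$ on $\mathcal{H}$. We recall the nonsingular Gaussian action of \cite{AIM}. Let $(\widehat v)_{v\in\mathcal{H}}$ be a centred Gaussian process with covariance $\langle v,v'\rangle$ that generates the $\sigma$-algebra of a probability space with measure $\nu$. Put
\[
J_\gamma:=\exp\bigl(\widehat{b_\gamma}-\tfrac12\|b_\gamma\|^2\bigr).
\]
By the Cameron--Martin formula, the process $v\mapsto\widehat{O_\gamma v}-\langle O_\gamma v,b_\gamma\rangle$ has the same law under $J_\gamma\nu$ as $v\mapsto\widehat v$ has under $\nu$. It also generates the $\sigma$-algebra. Hence there is an automorphism $\beta_\gamma$ of the measure algebra, acting on measurable functions, such that
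\[
\beta_\gamma(\widehat v)=\widehat{O_\gamma v}-\langle O_\gamma v,b_\gamma\rangle
\quad\text{and}\quad
\int\beta_\gamma(g)J_\gamma\,d\nu=\int g\,d\nu\ \text{ for }g\geq0.
\]
The cocycle identity gives $\beta_\gamma\beta_{\gamma'}=\beta_{\gamma\gamma'}$ and $J_\gamma\beta_\gamma(J_{\gamma'})=J_{\gamma\gamma'}$. So for $\zeta=1/r+i\tau$ with $\tau$ real,
\[
\rho(\gamma)g:=J_\gamma^{\,\zeta}\,\beta_\gamma(g)
\]
is an isometric representation on $L^r(\nu)$. The constant function $1$ gives the coefficient
\[
\int J_\gamma^{\,\zeta}\,d\nu=\exp\bigl(-\tfrac12\zeta(1-\zeta)\psi(\gamma)\bigr).
\]
Replacing $b$ by $\sqrt{2t}\,b$, we obtain $e^{-w\psi}$ for every $w=t\zeta(1-\zeta)$ with $t>0$. Finally,
\[
\zeta(1-\zeta)=\frac1r\Bigl(1-\frac1r\Bigr)+\tau^2+i\tau\Bigl(1-\frac2r\Bigr).
\]
The argument of this number is a continuous odd function of $\tau$. It is not identically zero, as $r\neq2$. So it takes all values in some interval $(-\alpha,\alpha)$.
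\end{proof}

\begin{prop}\label{prop:tame}
If $r\neq2$ and $\Gamma$ has a tame function $\psi$, then $\Gamma\in\UU_r$.
\end{prop}
\begin{proof}
Let $c\in F^r_0(\Gamma)\cap\ker\lambda$, and choose $c_n\in\C\Gamma$ with $c_n\to c$. Since the Fourier coefficients of $c$ vanish,
\begin{equation}\label{eq:small}
\sup_\gamma|c_n(\gamma)|\leq\|c_n-c\|\longrightarrow0.
\end{equation}
Let $f$ be a coefficient of an isometric representation. We must show that $f(c)=0$. Consider the entire functions
\[
G_n(w):=\sum_\gamma c_n(\gamma)f(\gamma)e^{-w\psi(\gamma)}.
\]
By Lemma~\ref{lem:sector} and \eqref{eq:tensor} for $\sigma=\id_\Gamma$, we have $|G_n-G_m|\leq\|c_n-c_m\|$ on $\Sigma$, and hence on $\overline\Sigma$.

Suppose that $\psi$ satisfies (b) of Definition~\ref{def:classes}. The $G_n$ converge uniformly on $\overline\Sigma$ to a continuous function $G$, which is holomorphic on $\Sigma$ and has $G(0)=f(c)$. For all large real $t$, \eqref{eq:small} gives
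\[
|G_n(t)|\leq\sup_\gamma|c_n(\gamma)|\sum_\gamma e^{-t\psi(\gamma)}\longrightarrow0.
\]
So $G$ vanishes on a half-line in $\Sigma$. Therefore $G=0$ and $f(c)=0$.

Suppose instead that $\psi$ satisfies (a). Then $G_n(w)=P_n(e^{-w})$ for the polynomials
\begin{equation}\label{eq:polynomials}
P_n(z):=\sum_\gamma c_n(\gamma)f(\gamma)z^{\psi(\gamma)}.
\end{equation}
The sector $\Sigma$ contains the segment $t+i[-\pi,\pi]$ for all large $t$, so its image under $w\mapsto e^{-w}$ contains a punctured disc about $0$. Thus $\Omega:=\{e^{-w}\mid w\in\Sigma\}\cup\{0\}$ is open and connected, and $1\in\overline\Omega$. The $P_n$ converge uniformly on $\overline\Omega$ to a continuous function $P$, which is holomorphic on $\Omega$ and has $P(1)=f(c)$. The $k$-th Taylor coefficient of $P$ at $0$ is
\[
\lim_n\sum_{\psi(\gamma)=k}c_n(\gamma)f(\gamma).
\]
This is zero by \eqref{eq:small}, since the sum runs over a fixed finite set. Therefore $P=0$ and $f(c)=0$.
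\end{proof}

\noindent On Hilbert space the room for complex parameters comes from $\eps>0$ instead.

\begin{prop}\label{prop:free}
Every finitely generated free group $\Gamma$ belongs to $\UU_2^+$.
\end{prop}
\begin{proof}
Let $\psi$ be the word length. Pytlik and Szwarc \cite{PS} constructed representations $\rho_z$ of $\Gamma$ on $\ell^2(\Gamma)$, for $|z|<1$, with these properties: each map $z\mapsto\rho_z(\gamma)$ is holomorphic, the bound $|\rho_z|$ is locally bounded in $z$, $\rho_z$ is unitary for real $z$, and $\langle\rho_z(\gamma)\delta_e,\delta_e\rangle=z^{\psi(\gamma)}$. By Cauchy's estimates the maps $z\mapsto\rho_z(\gamma)$ are locally Lipschitz, uniformly in $\gamma$. So $z\mapsto|\rho_z|$ is continuous.

Let $\eps>0$ and $c\in F^2_\eps(\Gamma)\cap\ker\lambda$, and let $f$ be a coefficient of a representation $\pi$ with $|\pi|<1+\eps$. The set $\{z\mid|\pi||\rho_z|<1+\eps\}$ is open and contains $(-1,1)$. Let $\Omega$ be its component containing this interval. Choose $c_n\in\C\Gamma$ with $c_n\to c$, and define $P_n$ by \eqref{eq:polynomials}. By \eqref{eq:tensor}, $|P_n-P_m|\leq\|c_n-c_m\|_{2,\eps}$ on $\Omega$. Since $0\in\Omega$ and $1\in\overline\Omega$, the last paragraph of the previous proof shows that $f(c)=0$. Hence $c=0$.
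\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
By Lemma~\ref{lem:permanence} and Propositions~\ref{prop:tame} and~\ref{prop:free}, we have $\CC\subseteq\UU_r$ for $r\neq2$, and $\CC_0\subseteq\UU_2^+$. Apply Proposition~\ref{prop:transfer} to the inclusion $S\subseteq\Gamma$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Braid monoids and Thompson's monoid}~\\
These monoids have no non-trivial units, so (TF) is automatic.

\begin{example}
The positive braid monoid $B_n^+$ is a right LCM submonoid of the braid group $B_n$. The pure braid group is a normal subgroup of finite index in $B_n$ and an iterated extension of free groups, so $B_n\in\CC_0$. For $n\geq3$ the left regular representation of $C^*(B_n^+)$ is not injective \cite[Theorem 30]{CL}. Thus, for $n\geq3$, condition \eqref{eq:key} characterises the injective homomorphisms of $F^r_\eps(B_n^+)$ if and only if $(r,\eps)\neq(2,0)$.
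\end{example}

\begin{example}
Thompson's group $\langle x_0,x_1,\dots\mid x_jx_i=x_ix_{j+1}\text{ for }i<j\rangle$ acts metrically properly on a CAT(0) cube complex \cite{Fa}. So for $r\neq2$, Theorem~\ref{thm:main} applies to the submonoid generated by the $x_i$. The amenability problem for this group plays no part.
\end{example}

\subsection{Semidirect products}~\\
For the main examples of \cite{BLS} our hypothesis on groups becomes necessary as well as sufficient, once it is phrased in terms of $\UU_r$.

\begin{lemma}\label{lem:units}
If $\lambda$ is injective on $F^r_0(S)$, then $S^*\in\UU_r$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:induction}, $F^r_0(S^*)\subseteq F^r_0(S)$. Since $S^*$ acts freely on $S$, each matrix entry of $c\in F^r_0(S^*)$ on $\ell^r(S)$ is zero or a Fourier coefficient of $c$.
\end{proof}

\begin{thm}\label{thm:semidirect}
Let $P$ be $\N^k$ with $k\geq1$, or $\bigoplus_\N\N$. Let $\theta$ be an action of $P$ by injective endomorphisms of a group $G$ which respects the order in the sense of \cite[Definition 8.1]{BLS}. Suppose that $\bigcap_p\theta_p(G)$ is trivial and that $\theta_p(G)$ has infinite index for all $p\neq1_P$. Put $S=G\rtimes_\theta P$.

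Then $F^r_0(S)$ is purely infinite and simple if $G\in\UU_r$, and is not simple otherwise. If $G\in\CC_0$, then $F^r_\eps(S)$ is purely infinite and simple for all $(r,\eps)\neq(2,0)$.
\end{thm}
\begin{proof}
By \cite[Proposition 8.2 and Lemma 8.11]{BLS}, $S$ is right LCM and satisfies (D3), hence (M). Its group of units is $G$. To check (TF), let $x\in G\setminus\{1\}$ and $F$ be given, and choose $s$ with $sS\subseteq N_F$. If $xs\notin sG$, we are done. Otherwise $xs=sy$ with $y\in G\setminus\{1\}$. Choose $p$ with $y\notin\theta_p(G)$. Then $t=s(1_G,p)\in N_F$ satisfies $xt\notin tG$.

Let $G_\infty$ be the direct limit of $G$ along $\theta$. It is a directed union of copies of $G$, on which $P$ acts by automorphisms. So $S$ embeds in $\Gamma=G_\infty\rtimes P^{-1}P$, where $P^{-1}P$ is abelian. If $G$ lies in $\UU_r$ or in $\CC_0$, then so does $\Gamma$. The claims now follow from Theorem~\ref{thm:simple}, Proposition~\ref{prop:transfer} and Lemma~\ref{lem:units}.
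\end{proof}

\begin{example}\label{ex:F2}
Let $G=\F_2=\langle a,b\rangle$. Let the first generator of $\N^2$ act by squaring $a$ and fixing $b$, and the second by fixing $a$ and squaring $b$. This action satisfies the hypotheses of Theorem~\ref{thm:semidirect}, see \cite[Example 8.15]{BLS}. It is shown there that $C^*(S)$ is purely infinite and simple provided that $\Phi_\DD$ is faithful. As $\F_2\notin\UU_2$, the proviso fails and $C^*(S)$ is not simple. Yet $F^r_\eps(S)$ is purely infinite and simple for every $(r,\eps)\neq(2,0)$. The same holds for \cite[Example 8.16]{BLS}.
\end{example}

\begin{remark}
In Example~\ref{ex:F2} let $m=\frac14(a+a^{-1}+b+b^{-1})$. Then $\|m^n\|_{r,\eps}\geq1$ for all $n$, by Lemma~\ref{lem:induction} and the trivial representation of $\F_2$. On the other hand $\|\lambda(m)\|<1$, by Kesten's theorem and interpolation. So $\lambda$ is not bounded below, and ``injective'' cannot be strengthened to ``isometric'' in Theorem~\ref{thm:main}. In the same way, for $r\neq2$ the map from the full to the reduced $L^r$-algebra of $\F_2$ is injective but not surjective.
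\end{remark}

\subsection{Semigroups from groups with property (T)}~\\
It is natural to ask whether the hypothesis on $\Gamma$ in Theorem~\ref{thm:main} can be dropped altogether when $r\neq2$. It cannot, because of Kazhdan projections. Their existence in this setting is known \cite{BFGM,DN}, and we recall the argument.

\begin{lemma}\label{lem:T}
Let $G$ be an infinite group with property \textup{(T)} and let $1<r<\infty$. There is $\kappa\in F^r_0(G)$ with $\lambda(\kappa)=0$ which the trivial representation sends to $1$. In particular $G\notin\UU_r$.
\end{lemma}
\begin{proof}
Let $K$ be a finite generating set and $m=\frac1{2|K|}\sum_{g\in K}(e+g)$. Let $\rho$ be an isometric representation on a separable $L^r$-space $Y$, with fixed subspace $Y^G$. By \cite[Theorem A]{BFGM}, $Y/Y^G$ has no almost invariant vectors. This quotient is uniformly convex, so $m$ acts on it with norm less than $1$. Taking $\ell^r$-sums shows that these norms have a bound $\vartheta<1$ that is independent of $\rho$. Since $\rho(m)-1$ annihilates $Y^G$, we get $\|\rho(m^{n+1}-m^n)\|\leq2\vartheta^n$.

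In an arbitrary isometric representation, each vector lies in a separable invariant closed sublattice, which is again an $L^r$-space. So $m^n$ converges to some $\kappa\in F^r_0(G)$. As $\ell^r(G)$ has no non-zero fixed vectors, $\|\lambda(m^n)\|\leq\vartheta^n$ and $\lambda(\kappa)=0$.
\end{proof}

\begin{prop}\label{prop:freeproduct}
Let $G$ be an infinite group, let $S=G*\N$ be the free product, and let $r\neq2$. Then $S$ is right LCM and satisfies \textup{(TF)} and \textup{(M)}, and the following are equivalent:
\begin{enumerate}[(i)]
\item Every homomorphism of $F^r_0(S)$ that satisfies \eqref{eq:key} is injective.
\item $F^r_0(S)$ is purely infinite and simple.
\item $G\in\UU_r$.
\end{enumerate}
If $G$ is a lattice in a connected non-compact simple Lie group with finite centre, these conditions hold if and only if $G$ does not have property \textup{(T)}.
\end{prop}
\begin{proof}
Let $t$ generate $\N$. Each element of $S$ is uniquely a word in the alphabet $\{gt\mid g\in G\}$ followed by an element of $G=S^*$. So two principal right ideals are nested or disjoint. Given $F$, all but finitely many $g\in G$ satisfy $gtS\subseteq N_F$. Moreover $xgt\notin gtG$ for $x\in G\setminus\{1\}$. This gives (M) and (TF).

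The monoid $S$ embeds in $G*\Z$, and the kernel of $G*\Z\to G$ is free. So $G*\Z\in\UU_r$ if $G\in\UU_r$. By Proposition~\ref{prop:transfer} and Lemma~\ref{lem:units}, (iii) is therefore equivalent to injectivity of $\lambda$. So are (i) and (ii), by Proposition~\ref{prop:criterion} and Theorem~\ref{thm:simple}.

A lattice as in the statement has property (T) unless the Lie group is locally isomorphic to $SO(n,1)$ or $SU(n,1)$, see \cite{BHV}. In those two cases it acts properly on a real or complex hyperbolic space, so it lies in $\CC\subseteq\UU_r$. Lemma~\ref{lem:T} completes the proof.
\end{proof}

\noindent The obstruction need not lie in the group of units.

\begin{example}
Let $G$ be infinite with property (T), put $X=G\times\{1,2,\dots\}$, and let $S=\{(e,0)\}\cup X\subseteq G\times\Z$. This monoid has no non-trivial units. For $g\neq e$, the map $(e,1)^{-1}(g,1)\in I(S)$ is left translation by $g$ with domain $X$. Let $U_g$ be the corresponding operator, and put $U_e=E_X$.

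If $|\pi|=1$, then the range of the contractive projection $\pi(E_X)$ is isometric to an $L^r$-space \cite{BL}, and $g\mapsto\pi(U_g)$ acts on it by isometries. So $g\mapsto U_g$ extends to a contraction $U:F^r_0(G)\to F^r_0(S)$. With $\kappa$ as in Lemma~\ref{lem:T} we have $\lambda(U(\kappa))=0$, since $G$ acts freely on $X$.

Every $h\in I(S)$ is defined at $(e,n)$ for all large $n$. Hence the sum of the coordinates of $a\delta_{(e,n)}$, for large $n$, defines a character of $A(S)$. It has bound $1$ and sends each $V_h$ to $1$, so it sends $U(\kappa)$ to $1$. Thus $\lambda$ satisfies \eqref{eq:key} and is not injective on $F^r_0(S)$, for any $1<r<\infty$.
\end{example}

\noindent For $r\neq2$ the class $\UU_r$ contains $\CC$ and contains no group with an infinite Kazhdan subgroup. We have not determined it exactly. It contains $\Z^2\rtimes SL_2(\Z)$, which lacks the Haagerup property, but we do not know whether it contains every group with the Haagerup property.

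\end{document}
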